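\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\begin{center}
{\Large \bf Quantum field-theoretical description of neutrino oscillations in inhomogeneous magnetic field and matter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The distance-dependent propagator of neutrino mass eigenstates is found in a static three-dimensional background of magnetic field and matter. The result holds for any number of Dirac or Majorana neutrinos with an arbitrary matrix of dipole moments. The field may change both in magnitude and in direction, and the spin-flavor evolution need not be adiabatic. The exact propagator is proved to be a spherical wave multiplied by an ordered exponential along the source--detector line, up to a remainder that is bounded at every position of the detector. The bound allows large oscillation, matter and precession phases, and corrections of all orders are given by a recursion. The asymptotic normalized probabilities of solar neutrino processes are obtained in the same generality. For a field in the convective zone and precession phases below $\pi/2$, the earlier field-theoretical formulas for these probabilities turn out to be lower bounds.
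\end{abstract}

\section{Introduction}

In quantum field theory the production, propagation and detection of a neutrino form a single process, in which the mass eigenstates are virtual particles \cite{Okun1982,Giunti1993,GS}. The oscillations are then encoded in the behavior of the neutrino propagator at macroscopic distances. In vacuum this behavior is controlled by the Grimus--Stockinger theorem \cite{GS} and its extension to higher orders \cite{NS}. External fields make the problem much harder, because they can mix the mass eigenstates and break translation invariance.

A description of this kind for a magnetic field was given by Egorov and Volobuev in paper \cite{EV}. They calculated the distance-dependent propagator of Dirac neutrinos with diagonal magnetic moments in a homogeneous field, in the one-dimensional approximation and without matter. A slowly varying transverse field was replaced by its mean value, which led to formulas for the asymptotic probabilities of solar neutrino processes. The same authors later considered matter in the adiabatic approximation \cite{EV2026}. Dvornikov used dressed propagators to treat two mass eigenstates in homogeneous matter \cite{Dv1,Dv3} and in a homogeneous magnetic field, with either a transition moment \cite{Dv2,Dv3} or diagonal moments \cite{Dv4}. The case of an arbitrary matrix of moments was posed as a problem in paper \cite{Dv3}. Inhomogeneous matter without a magnetic field was studied in papers \cite{CC,AW}, where the usual evolution equation was obtained by dropping terms that are small at each point. To our knowledge, the error accumulated over a macroscopic path has not been bounded even in that case.

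Here all these backgrounds are treated together, in three dimensions, and the remainder is estimated rigorously. For ultrarelativistic neutrinos the leading term obeys the familiar equation of spin-flavor evolution \cite{Wolf,VVO,LM,Akh}, which is of course not new. What is new is the proof that this equation describes the exact propagator in a general background, the parameter that controls its accuracy, and the corrections to it.

The strategy of justifying geometrical optics by a multiplier inequality is due to Morawetz and Ludwig \cite{ML}. Multipliers were applied to the Dirac equation, for example, in paper \cite{BDF}, and a high-energy expansion of the scattering amplitude of one Dirac particle was constructed from transport equations in paper \cite{NW}. However, the limit $E\to\infty$ at fixed masses and background sends the oscillation phases to zero. We therefore need estimates in which the dependence on all the scales is explicit.

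Section 2 defines the propagator and reduces the problem to a massless one. Section 3 contains the derivation of the propagator, the remainder estimate and the probability of the process. In Section 4 the results are applied to solar neutrinos.

\section{Basics of the approach}

Let $N$ neutrino mass eigenstates with the mass matrix $M={\rm diag}(m_j)$ move in a static background. Their equation of motion is $\ii\partial_t\nu={\cal H}\nu$, where
\begin{equation}
{\cal H}=-\ii\vec\alpha\vec\nabla+\beta M+{\cal B}(\vec x)
\end{equation}
and ${\cal B}$ is a Hermitian $4N\times4N$ matrix. We use the chiral representation, in which $\vec\alpha={\rm diag}(-\vec\sigma,\vec\sigma)$ and $\beta=\gamma^0$ interchanges the left and right components. For unpolarized matter at rest and a magnetic field $\vec H$,
\begin{equation}\label{B}
{\cal B}=\begin{pmatrix}V&-\mu\,\vec\sigma\vec H\\-\mu^\dagger\vec\sigma\vec H&\tilde V\end{pmatrix}.
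\end{equation}
For three active neutrinos $V_{jk}=\sqrt2G_{\rm F}(N_eU_{ej}^*U_{ek}-\frac12N_n\delta_{jk})$, where $U$ is the PMNS matrix and $N_e$, $N_n$ are the electron and neutron densities. In the Dirac case $\tilde V=0$ and the matrix of moments $\mu$ is an arbitrary complex matrix. In the Majorana case $\tilde V=-V^T$ and $\mu^T=-\mu$. The proof will not use the special form (\ref{B}), so it also covers moving or polarized matter, electric fields and nonstandard interactions.

As in papers \cite{Okun1982,EV}, the source and the detector are taken to be pointlike. We put the source at the origin and write $\vec x=r\vec n$, $|\vec n|=1$, with $r=L$ at the detector. The neutrino line of the Feynman diagram then contributes \textit{the distance-dependent propagator}
\begin{equation}\label{S}
S(E,\vec x)=\int\dd t\,\ee^{\ii Et}\langle0|{\rm T}\,\nu(t,\vec x)\bar\nu(0)|0\rangle=-\ii\,G(\vec x)\beta ,
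\end{equation}
where $E>0$ is the neutrino energy and $G(\vec x)$ is the kernel of $({\cal H}-E-\ii0)^{-1}$ between the points $\vec x$ and $0$. Up to a phase factor, this is the three-dimensional definition used in paper \cite{EV2026}.

The mass term can be removed exactly. Let us introduce the constant matrices
\begin{equation}
P={\rm diag}(p_j),\quad p_j=\sqrt{E^2-m_j^2},\qquad T=T_++\beta T_-,\quad T_\pm=\sqrt{\frac{E\pm P}{2P}} .
\end{equation}
Since $T^2=(E+\beta M)/P$ and $T\vec\alpha T=\vec\alpha$, we have
\begin{equation}\label{congr}
T({\cal H}-E)T=-\ii\vec\alpha\vec\nabla-P+w,\qquad w=T{\cal B}T=w^\dagger .
\end{equation}
Hence $G=T\tilde GT$, where $\tilde G$ is the outgoing Green's function of the right-hand side of (\ref{congr}). For $w=0$ it equals
\begin{equation}\label{G0}
\tilde G_0(\vec x)=\frac{\ee^{\ii Pr}}{4\pi r}\left(2P\,\Pi_++\frac{\ii\tau}{r}\right),\qquad \tau=\vec\alpha\vec n,\quad \Pi_\pm=\frac{1\pm\tau}2 ,
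\end{equation}
which gives the vacuum propagator of paper \cite{Okun1982}. Functions with $\tau=+1$ and $\tau=-1$ will be called forward and backward, respectively.

Next we pass to spherical coordinates. Let $\vec J=-\ii\,\vec x\times\vec\nabla+\vec\Sigma/2$ be the angular momentum and $K=\ii\tau(\vec\Sigma\vec J-\frac12)$. The operator $K$ is symmetric on the unit sphere and anticommutes with $\tau$, while $\vec J$ commutes with both. The standard radial decomposition of the Dirac operator gives $r(-\ii\vec\alpha\vec\nabla-P+w)(v/r)={\cal D}v$ with
\begin{equation}\label{D}
{\cal D}=-\ii\tau\partial_r-P+\frac Kr+w=-\ii\tau D-2P\,\Pi_-+\frac Kr+w,\qquad D=\partial_r-\ii P .
\end{equation}
Denoting $a=\Pi_+w\Pi_+$ and $c=\Pi_-w\Pi_+$, we obtain, for a forward function $g$ and a backward function $h$,
\begin{equation}\label{fb}
{\cal D}g=(-\ii D+a)g+\left(\frac Kr+c\right)g,\qquad
{\cal D}h=-2Ph+\left(\ii D+\frac Kr+w\right)h .
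\end{equation}

We fix a constant unit vector $\chi\in\mathbb C^{4N}$ and study the function $v=4\pi r\,\tilde G\,(2P)^{-1}\chi$. Since $K\Pi_+\chi=-\ii\Pi_-\chi$, formula (\ref{G0}) shows that in vacuum it reduces to
\begin{equation}\label{vfree}
v_{\rm free}=\left(1+\frac{\ii+K}{2Pr}\right)\ee^{\ii Pr}\,\Pi_+\chi .
\end{equation}

\section{Neutrino oscillations in a magnetic field and matter}

Now we specify the class of backgrounds. Below $|\cdot|$ is the Euclidean norm of a vector or the operator norm of a matrix. We assume that $m_j\le E/2$, that ${\cal B}$ is smooth and vanishes for $r\le r_0$ and for $r\ge R$, and that its Cartesian derivatives of order $k$ satisfy
\begin{equation}\label{hyp}
|\partial^k{\cal B}|\le A_k\,b\left(\frac1r+\frac1\ell\right)^k,\qquad A_0=1,\quad \ell\le R .
\end{equation}
Thus $b$ is the strength of the background, $R$ is its size and $\ell$ is its scale of variation. No relation between $\ell$ and the oscillation or precession lengths is imposed. A source inside matter is described by smoothly cutting out a cavity of radius $r_0$ around the production point. The term $1/r$ in (\ref{hyp}) permits this for a cavity of any size.

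The small parameter of the problem is
\begin{equation}\label{eps}
\epsilon=\frac1E\left(\frac1{r_0}+q^2R\right),\qquad q=\frac{1+bR}{\ell}+\Delta p,\qquad \Delta p=\max_{j,k}|p_j-p_k| .
\end{equation}
The first term in $q$ estimates the momentum that the background can transfer to the neutrino. We suppose that $\epsilon\le\epsilon_0$, where $\epsilon_0\le1/2$ will be chosen depending only on $A_1$. The sign $\lesssim$ denotes an inequality up to a factor that depends only on the numbers $A_k$ and on the orders of the derivatives and approximations involved.

It is convenient to introduce the functions $\theta(r)=1+q\min(r,R)$ and $\omega(r)=\theta(r)/r$. The definitions imply
\begin{equation}\label{scales}
\begin{gathered}
qR\ge1,\qquad b\le q\le\epsilon E,\qquad b(1+R/\ell)\le2q,\\
\frac1r\le\omega\le\epsilon E\quad(r\ge r_0),\qquad \int_{r_0}^\infty\omega^2\,\dd r\le6\epsilon E .
\end{gathered}
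\end{equation}

The derivation has three steps. We construct approximate solutions, prove an integral inequality for their error, and convert it into a pointwise bound.

For the first step we define the unitary matrix ${\cal U}(r)$ on each ray $\vec n$ by
\begin{equation}\label{U}
\partial_r\,{\cal U}=\ii\,(P-a)\,{\cal U},\qquad {\cal U}(0)=1,
\end{equation}
and put $f={\cal U}\,\Pi_+\chi$, so that $(-\ii D+a)f=0$. The initial approximation is
\begin{equation}\label{v0}
v_0=f+\frac{\ii}{2Pr}f+\tilde h,\qquad \tilde h=\frac1{2P}\left(\frac Kr+c\right)f .
\end{equation}
By (\ref{fb}) its residual $\rho_0={\cal D}v_0$ is
\begin{equation}\label{rho0}
\rho_0=\left(\ii D+\frac Kr+w\right)\tilde h+\left(-\ii D+\frac Kr+w\right)\frac{\ii}{2Pr}f .
\end{equation}
For $0<r\le r_0$ the function $v_0$ coincides with (\ref{vfree}), and $\rho_0$ vanishes there. Given $v_n$ and $\rho_n={\cal D}v_n$, we set $v_{n+1}=v_n+g_n+h_n$, where
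\begin{equation}\label{rec}
g_n=-\ii\,{\cal U}(r)\int_0^r{\cal U}^\dagger\,\Pi_+\rho_n\,\dd r',\qquad
h_n=\frac1{2P}\left[\Pi_-\rho_n+\left(\frac Kr+c\right)g_n\right].
\end{equation}
Then $(-\ii D+a)g_n=-\Pi_+\rho_n$, and (\ref{fb}) gives
\begin{equation}\label{rhon}
\rho_{n+1}=\left(\ii D+\frac Kr+w\right)h_n .
\end{equation}
All the functions $g_n$, $h_n$ and $\rho_n$ vanish for $r\le r_0$.

To estimate them, let us say that $g\in{\cal F}(\varphi)$, for a positive function $\varphi(r)$, if
\begin{equation}
|J^kD^mg|\lesssim\theta^k\omega^m\varphi\qquad\mbox{for all } k,m\ge0,\ r\ge r_0 .
\end{equation}
Here $J^k$ stands for any product of $k$ components of $\vec J$. Two properties of these classes are needed.

First, $P^{-1}$ maps ${\cal F}(\varphi)$ into ${\cal F}(\varphi/E)$, and each of $D$, $1/r$, $K/r$, $w$, $a$, $c$ maps it into ${\cal F}(\omega\varphi)$. For $D$, $1/r$ and $K/r$ this follows from the definitions, because $K$ is of first order in $\vec J$ and commutes with $\vec J$ and $D$. For $w$ we use $[D,w]=\partial_rw-\ii[P,w]$ and $|[P,w]|\le\Delta p\,|w|$. By (\ref{hyp}), commuting $w$ with $\vec J$ $k$ times and with $D$ $m$ times gives a matrix supported in $r\le R$, whose norm is
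\begin{equation}\label{comm}
\lesssim b\left(1+\frac r\ell\right)^k\left(\frac1r+\frac1\ell+\Delta p\right)^m\le\theta^k\omega^{m+1}.
\end{equation}
The Leibniz rule gives the claim. The same applies to $a$ and $c$, since $\Pi_\pm$ commute with $\vec J$ and $D$.

Second, if $\rho_n\in{\cal F}(\epsilon^n\omega^2/E)$, then $g_n\in{\cal F}(\epsilon^{n+1})$. Indeed, unitarity of ${\cal U}$ and (\ref{scales}) give $|g_n|\lesssim\epsilon^{n+1}$. The function $J^kg_n$ obeys the same transport equation as $g_n$. Its source consists of $-\Pi_+J^k\rho_n$ and terms $a^{(i)}J^{k-i}g_n$, $1\le i\le k$, where $a^{(i)}$ is an $i$-fold commutator of $a$ with $\vec J$. With $\bar r=\min(r,R)$, formulas (\ref{comm}) and (\ref{scales}) give
\begin{equation}
\int_0^r|a^{(i)}|\,\dd r'\lesssim b\bar r\,(1+\bar r/\ell)^i\le2\,\theta^i(r).
\end{equation}
As $\theta$ is nondecreasing, induction on $k$ yields $|J^kg_n|\lesssim\theta^k\epsilon^{n+1}$. The bounds with $m>0$ follow by induction on $m$ from $Dg_n=-\ii ag_n-\ii\Pi_+\rho_n$ and $\omega/E\le\epsilon$. The same argument, with the bounded initial data $J^k\Pi_+\chi$, shows that $f\in{\cal F}(1)$. Because ${\cal U}$ is unitary, the large phase $bR$ is never exponentiated in these estimates.

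Applying the two properties to (\ref{v0})--(\ref{rhon}), we find by induction on $n$ that
\begin{equation}\label{orders}
\rho_n\in{\cal F}(\epsilon^n\omega^2/E),\qquad g_n\in{\cal F}(\epsilon^{n+1}),\qquad h_n\in{\cal F}(\epsilon^{n+1}\omega/E).
\end{equation}
Also $v_0-f\in{\cal F}(\omega/E)$, and hence $|v_n-f|\lesssim\epsilon$ for $r\ge r_0$.

A small residual does not by itself mean a small error, since the background might trap waves. The second step excludes this. We call a function $z$ outgoing if $z/r$ is smooth in the whole space and, as $r\to\infty$, the functions $z$ and $Kz$ are bounded and $z_-\equiv\Pi_-z=O(1/r)$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and the norm in $L^2$ on the unit sphere, and let
\begin{equation}
\|z\|_\circ^2=R\int_0^\infty\frac{\|z\|^2\,\dd r}{(R+r)^2},\qquad
\|s\|_*^2=\frac1R\int_0^\infty(R+r)^2\|s\|^2\,\dd r .
\end{equation}
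Suppose that $z$ is outgoing, ${\cal D}z=s$, and ${\cal N}=\|s\|_*+\|Ks\|_*/(ER)$ is finite. Denoting $\partial_r$ by a prime, we write the equation as
\begin{equation}
z'=\ii\tau(Yz+s),\qquad Y=P-\frac Kr-w .
\end{equation}
Since $Y$ is symmetric, the flux $F=\langle z,\tau z\rangle$ satisfies $F'=2\,{\rm Re}\langle z,\ii s\rangle$ and $F(0)=0$. Therefore $|F|\le2{\cal N}\|z\|_\circ$. From $\|z\|^2=F+2\|z_-\|^2$ we get
\begin{equation}\label{flux}
\|z\|_\circ^2\le2{\cal N}\|z\|_\circ+\frac2R\int_0^\infty\|z_-\|^2\,\dd r .
\end{equation}

To bound the backward component, we consider $I(r)=r\langle z,Zz\rangle$ with
\begin{equation}
Z=Y-\tau P=2P\,\Pi_--\frac Kr-w .
\end{equation}
The operator $K$ drops out of $(rZ)'=2P\,\Pi_--(rw)'$. Moreover,
\[
2\,{\rm Re}\langle Zz,\ii\tau Yz\rangle=-2\,{\rm Re}\langle z,\ii PYz\rangle=\langle z,\ii[P,w]z\rangle .
\]
This gives the identity
\begin{equation}\label{virial}
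I'=2\langle z_-,Pz_-\rangle-\langle z,\Lambda z\rangle+2r\,{\rm Re}\langle z,\ii Z\tau s\rangle,\qquad \Lambda=(rw)'-\ii r[P,w].
\end{equation}
The function $I$ vanishes at $r=0$. It also tends to zero at infinity, because there $I=2r\langle z_-,Pz_-\rangle-2\,{\rm Re}\langle z_-,Kz\rangle$. The matrix $\Lambda$ is supported in $r\le R$, and
\[
|\Lambda|\lesssim b\,(1+R/\ell+R\,\Delta p)\lesssim q^2R\le\epsilon E .
\]
We choose $\epsilon_0$ so that $|\Lambda|\le E/32$. Since $|w|\le2b\le E$, the modulus of the last term in (\ref{virial}) does not exceed
\[
4Er\|z_-\|\,\|s\|+2\|z\|\left(\|Ks\|+ER\,\|s\|\right).
\]
Now we integrate (\ref{virial}) over $r$, using $P\ge E/2$, $\int_0^R\|z\|^2\dd r\le4R\|z\|_\circ^2$ and $4r\|z_-\|\|s\|\le\frac12\|z_-\|^2+8r^2\|s\|^2$. The result is
\begin{equation}
\frac2R\int_0^\infty\|z_-\|^2\,\dd r\le\frac12\|z\|_\circ^2+32{\cal N}^2+8{\cal N}\|z\|_\circ .
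\end{equation}
Together with (\ref{flux}) it gives $\|z\|_\circ^2\le20{\cal N}\|z\|_\circ+64{\cal N}^2$, whence
\begin{equation}\label{stab}
\|z\|_\circ\le23\,{\cal N}.
\end{equation}

This inequality also shows that the propagator exists at the real energy $E$. The function $\psi_1=(v-v_{\rm free})/r$ is determined by
\[
\psi_1+\tilde G_0*(w\psi_1)=-\tilde G_0*(wv_{\rm free}/r),
\]
where the star denotes convolution. The integral operator has a weakly singular kernel and is compact in $L^2(r<R)$. Any solution of the homogeneous equation is smooth by ellipticity and, after multiplication by $r$, is outgoing by (\ref{G0}). It therefore vanishes by (\ref{stab}). By the Fredholm alternative $\psi_1$ exists, is unique and is continuous as ${\rm Im}\,E\to+0$. Since $wv_{\rm free}/r$ is smooth, $r\psi_1$ is outgoing for the same reasons.

In the third step we take $z=v-v_n$. This function equals $r\psi_1$ in the cavity, is outgoing by (\ref{orders}), and satisfies ${\cal D}z=-\rho_n$. For $r\ge r_0$ we have $1/r\le\omega\le2ER/(R+r)$ and $\theta\le2ER$, so that
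\begin{equation}\label{crude}
|\rho_n|+\frac{|K\rho_n|}{ER}\lesssim\frac{\epsilon^nER^2}{(R+r)^2},\qquad
\frac{|\rho_n|}r\lesssim\frac{\epsilon^nE^2R^3}{(R+r)^3}.
\end{equation}
Thus (\ref{stab}) gives $\|z\|_\circ\lesssim\epsilon^nER$. For $\psi=z/r$, Green's formula reads
\begin{equation}\label{green}
\psi(\vec y)=-\int\dd^3x\;\tilde G_0(\vec y-\vec x)\left(w\psi+\frac{\rho_n}r\right)(\vec x).
\end{equation}
The surface term at infinity vanishes, because there $\tilde G_0(\vec y-\vec x)=O(r^{-1})\Pi_-+O(r^{-2})$, $\psi=O(r^{-1})$ and $\Pi_-\psi=O(r^{-2})$.

We put $|\vec y|=L$, use $|\tilde G_0(\vec x)|\le E/r+1/r^2$, and split (\ref{green}) into three parts. The part of the term $w\psi$ with $|\vec x-\vec y|<1/E$ is present only for $L\le2R$. It is bounded by an absolute constant times $(b/E)\sup_{r\le R}|\psi|$. By the Cauchy--Schwarz inequality, the rest of this term is
\[
\lesssim bE\left(\int_{r<R}\frac{\dd^3x}{|\vec x-\vec y|^2}\right)^{1/2}\left(\int_0^R\|z\|^2\dd r\right)^{1/2}
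\lesssim\frac{bER^2}{R+L}\|z\|_\circ\lesssim\frac{\epsilon^n(ER)^3}{R+L}.
\]
By (\ref{crude}) and $ER\ge1$, the term with $\rho_n$ is
\[
\lesssim\epsilon^nE^2R^3\int\left(\frac E{|\vec x-\vec y|}+\frac1{|\vec x-\vec y|^2}\right)\frac{\dd^3x}{(R+r)^3}
\lesssim\frac{\epsilon^n(ER)^3}{R+L}\ln\left(2+\frac LR\right).
\]
Let us first take the supremum over $L\le R$. Since $b/E\le\epsilon$, the first part can be moved to the left-hand side if $\epsilon_0$ is small enough. Substituting the resulting bound on $\sup_{r\le R}|\psi|$ back, we find for all $L$ and $\vec n$
\begin{equation}\label{allorders}
|v-v_n|\lesssim\epsilon^n(ER)^3\ln(2+L/R).
\end{equation}

It remains to return to the original variables. Let $\vec\sigma\vec n\,\zeta_\pm=\pm\zeta_\pm$, $|\zeta_\pm|=1$. The vectors $(\zeta_-,0)$ and $(0,\zeta_+)$ form a basis of forward spinors, labeled by the helicity $\lambda={\rm L},{\rm R}$. The matrix $\sqrt{2P}\,T$ takes them into the usual helicity spinors $u_{j\lambda}$ of mass $m_j$ and momentum $p_j\vec n$. Also, $|{\cal U}P-\sqrt P\,{\cal U}\sqrt P|\lesssim\Delta p\le\epsilon E$. Combining (\ref{S}), (\ref{allorders}) and $|v_n-f|\lesssim\epsilon$, we obtain the main result, \textit{the distance-dependent propagator in an inhomogeneous background}:
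\begin{equation}\label{main}
S_{jk}(E,L\vec n)=-\frac{\ii}{4\pi L}\left[\sum_{\lambda,\lambda'}u_{j\lambda}\;{\cal U}_{j\lambda,k\lambda'}(L)\;\bar u_{k\lambda'}+E\,{\cal R}_{jk}\right].
\end{equation}
\textit{Under the assumptions stated at the beginning of this section, for every $n\ge1$, every direction $\vec n$ and every $L\ge r_0$,}
\begin{equation}\label{rem}
|{\cal R}|\le C_n\left[\epsilon+\epsilon^n(ER)^3\ln(2+L/R)\right],
\end{equation}
\textit{where $C_n$ depends only on $n$ and on finitely many of the numbers $A_k$.}

In particular, suppose that $\epsilon\le(ER)^{-\kappa}$ for some fixed $\kappa>0$ and that $\ln(2+L/R)\le ER$. Choosing $n\ge1+4/\kappa$, we get ${\cal R}=O(\epsilon)$ uniformly in all the remaining parameters. The detector may be inside or outside the background.

By (\ref{allorders}), recursion (\ref{rec}) supplies the corrections of every order. The first one consists of the two explicit terms in (\ref{v0}) and of $g_0$, whose source is
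\begin{equation}
\Pi_+\rho_0=\left[\left(\frac Kr+c^\dagger\right)\frac1{2P}\left(\frac Kr+c\right)-\frac1{2Pr^2}+\frac{\ii}{2r}\left[a,P^{-1}\right]\right]f .
\end{equation}
It contains angular derivatives of ${\cal U}$. It thus describes refraction and diffraction by the background around the source--detector line, which the one-dimensional approximation omits.

For background (\ref{B}) the helicity blocks of the matrix $a$ in (\ref{U}) are
\begin{equation}\label{a}
\begin{split}
a_{\rm LL}&=T_+VT_++T_-\tilde VT_-+H_\parallel\,(T_+\mu T_-+T_-\mu^\dagger T_+),\\
a_{\rm RR}&=T_-VT_-+T_+\tilde VT_+-H_\parallel\,(T_-\mu T_++T_+\mu^\dagger T_-),\\
a_{\rm LR}&=a_{\rm RL}^\dagger=-H_{\rm t}\,(T_+\mu T_++T_-\mu^\dagger T_-).
\end{split}
\end{equation}
Here $H_\parallel=\vec H\vec n$ and $H_{\rm t}=\zeta_-^\dagger\vec\sigma\vec H\zeta_+$. The modulus of $H_{\rm t}$ is the transverse field $H_\perp$, and its phase is the azimuth of this field. No expansion in $m_j/E$ has been made. Terms with $H_\parallel$ of first order in $m_j/E$ are known from paper \cite{AK}. As a check, for one neutrino with real $\mu$ and no matter the eigenvalues of $a$ are $\pm\mu\,(p^2H_\perp^2+m^2\vec H^2)^{1/2}/p$. To first order in $\mu$ this is the dispersion relation of paper \cite{EV}.

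From now on we take $m_j\ll E$, so that
\begin{equation}\label{aUR}
a=\begin{pmatrix}V&-\mu H_{\rm t}\\-\mu^\dagger H_{\rm t}^*&\tilde V\end{pmatrix}.
\end{equation}
By unitarity, the resulting change in ${\cal U}$ is at most the integral of the norm of the dropped terms. It is of order $(m/E)|\mu|\int|H_\parallel|\dd r+(m/E)^2bR$, where $m$ is the largest mass. If $\mu$ is diagonal, $V=0$ and the azimuth is constant, each mass eigenstate splits into two waves with the phases $p_jL\pm|\mu_{jj}|\int_0^LH_\perp\dd r$. This proves the mean-field prescription of paper \cite{EV}.

The leading term of (\ref{main}) contains only on-shell spinors. The amplitude of the whole process is therefore a product of a production amplitude, the matrix ${\cal U}$ and a detection amplitude. As in papers \cite{EV,EV2026}, we keep only the weak interaction in the vertices and neglect the neutrino masses there. Production in $\beta^+$-decay or electron capture then supplies the vector $\xi_e$ with components $(\xi_e)_{k{\rm L}}=U_{ek}^*$, $(\xi_e)_{k{\rm R}}=0$. Squaring the amplitude and integrating over the final particles gives the normalized probability
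\begin{equation}\label{W}
W(L)=\int\dd E\,\Phi(E)\;\xi^\dagger(L)\,d\,\xi(L),\qquad \xi(r)={\cal U}(r)\,\xi_e ,
\end{equation}
to which the remainder adds $O(|{\cal R}|)$. Here $\Phi$ is the product of the production spectrum and the $\nu_e$ detection probability, normalized to unit integral.

The matrix $d$ describes the detector, and $0\le d\le1$. For charged-current detection on nuclei $d=\xi_e\xi_e^\dagger$. For scattering on electrons its LL block is $C+(1-C)\xi_e\xi_e^\dagger$, where $C(E)=W_{\nu_\mu e}/W_{\nu_ee}$ is the ratio of the Standard Model scattering probabilities. Its RR block vanishes for Dirac neutrinos and contains the antineutrino probabilities for Majorana ones. There are no LR elements.

\section{Specific examples}

Let us apply these formulas to the Sun. We take $E=1$ MeV, $b=10^{-11}$ eV, $R=8\cdot10^5$ km and $r_0=1$ mm, and consider a background that is smooth on the scale $\ell=10^4$ km. Then
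\begin{equation}
bR\simeq4\cdot10^4,\qquad \Delta p\,R\simeq5\cdot10^6,\qquad q\simeq2\cdot10^{-9}\ {\rm eV},\qquad \epsilon\simeq2\cdot10^{-8}.
\end{equation}
The phases are very large, whereas the expansion parameter is small. The second term in the brackets in (\ref{rem}) is smaller than the first for $n=10$.

For $L>R$ we have $\xi_{j\lambda}(L)=\ee^{\ii p_j(L-R)}\xi_{j\lambda}(R)$. For distinct masses the derivative of $p_j-p_k$ with respect to $E$ does not vanish. By the Riemann--Lebesgue lemma, the interference of different mass eigenstates in (\ref{W}) dies out with distance, and the asymptotic value is
\begin{equation}\label{Was}
W_{\rm asym}=\int\dd E\,\Phi(E)\sum_{j,\lambda}d_{j\lambda}\,|\xi_{j\lambda}(R)|^2,\qquad d_{j{\rm L}}=|U_{ej}|^2+C\left(1-|U_{ej}|^2\right).
\end{equation}
Here $d_{j\lambda}$ are the diagonal elements of $d$, and $C=0$ for detection on nuclei.

We first bound the effect of the field, allowing for a field in the core and for any resonances. Let the detector be insensitive to right-handed states, and let $\delta(r)=|\mu|\int_0^rH_\perp\dd r'$ with $\delta\equiv\delta(R)\le\pi/2$. Equations (\ref{U}) and (\ref{aUR}) give $(|\xi_{\rm R}|^2)'\le2\delta'\,|\xi_{\rm L}|\,|\xi_{\rm R}|$. Since $|\xi_{\rm L}|^2+|\xi_{\rm R}|^2=1$, it follows that
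\begin{equation}\label{speed}
|\xi_{\rm R}(r)|\le\sin\delta(r).
\end{equation}
The difference between $\xi_{\rm L}$ and its value at zero field obeys a unitary evolution equation with the source $\ii\mu H_{\rm t}\xi_{\rm R}$. Its norm is thus at most $\int\delta'\sin\delta\,\dd r=1-\cos\delta$. The square root of (\ref{Was}) is a seminorm of $\xi_{\rm L}$, and the triangle inequality yields
\begin{equation}\label{univ}
\left|\sqrt{W_{\rm asym}}-\sqrt{W_{\rm asym}|_{H=0}}\right|\le\sqrt{d_{\max}}\,(1-\cos\delta),\qquad d_{\max}=\max_{j,E}d_{j{\rm L}} .
\end{equation}
For a Ga-Ge detector and $|U_{ej}|^2=(0.678,\,0.300,\,0.022)$ the coefficient is $0.82$. It cannot be lowered below $0.74$, since $\mu\propto1$, $V=0$ and a constant azimuth give $W_{\rm asym}=0.55\cos^2\delta$.

Now let the field be confined to the convective zone $r\ge r_1$, as in paper \cite{EV}. We denote by $\Gamma_j(E)=|\xi_{j{\rm L}}(r_1)|^2$ the populations at the entrance to the zone, which include the matter effects in the solar interior. Let $a_{\rm d}$ be the part of $a$ diagonal in the mass index, so that $|a_{\rm d}|\le|a|$. Let ${\cal U}_{\rm d}$ solve (\ref{U}) with $a_{\rm d}$ in place of $a$ and ${\cal U}_{\rm d}(r_1)=1$. We define a matrix $X$ by the $2\times2$ blocks $X_{jk}=a_{jk}/(p_j-p_k)$ for $j\ne k$ and $X_{jj}=0$. Then $[P,X]=a-a_{\rm d}$, and
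\[
\left[{\cal U}_{\rm d}^\dagger(1-X)\,\xi\right]'=-{\cal U}_{\rm d}^\dagger\left(X'+\ii a_{\rm d}X-\ii Xa\right)\xi .
\]
Integration gives
\begin{equation}\label{eta}
|\xi(R)-{\cal U}_{\rm d}(R)\,\xi(r_1)|\le\eta(E)\equiv|X(r_1)|+\int_{r_1}^R\left(|X'|+2|a|\,|X|\right)\dd r .
\end{equation}
Under ${\cal U}_{\rm d}$ each mass eigenstate precesses separately, with the energy-independent Hamiltonian
\begin{equation}\label{two}
\begin{pmatrix}V_{jj}&-\mu_{jj}H_{\rm t}\\-\mu_{jj}^*H_{\rm t}^*&\tilde V_{jj}\end{pmatrix}.
\end{equation}
Let $Q_j$ be its helicity-flip probability across the zone. For Majorana neutrinos $Q_j=0$, and for Dirac neutrinos $d_{j{\rm R}}=0$. In both cases (\ref{Was}) and (\ref{eta}) give
\begin{equation}\label{sol}
\Big|W_{\rm asym}-\sum_jW_j\,(1-Q_j)\Big|\le2\bar\eta,\qquad W_j=\int\dd E\,\Phi\,\Gamma_j\,d_{j{\rm L}},\quad \bar\eta=\int\dd E\,\Phi\,\eta .
\end{equation}
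The transition moments enter only $\bar\eta$, in agreement with their known suppression by the mass splitting \cite{AP}.

Applying (\ref{speed}) to (\ref{two}), we find $Q_j\le\sin^2\delta_j$ whenever $\delta_j\equiv|\mu_{jj}|\int H_\perp\dd r\le\pi/2$. If this condition holds for all $j$, then
\begin{equation}\label{range}
\sum_jW_j\cos^2\delta_j-2\bar\eta\;\le\;W_{\rm asym}\;\le\;\sum_jW_j+2\bar\eta .
\end{equation}
For $\Gamma_j=|U_{ej}|^2$ the sum on the left reproduces both asymptotic formulas of paper \cite{EV}, the coefficient $C_{\rm nc}$ of that paper being $\int\Phi\,C\,\dd E$. In this range of phases those formulas therefore give the largest suppression that a field with a given $\int H_\perp\dd r$ can produce.

The equality $Q_j=\sin^2\delta_j$ holds if the phase of $H_{\rm t}\exp(\ii\int V_{jj}\dd r)$ is constant. This is the case without matter and twisting, or when the twisting compensates the matter potential \cite{Smirnov}. Otherwise matter can be important even at low energies, because $V_{jj}$ competes with $\mu_{jj}H_\perp$ rather than with $\Delta m^2/2E$ \cite{VVO}.

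To illustrate the size of this effect, we take the parameters of paper \cite{EV}: $\mu_{11}=2.8\cdot10^{-11}\mu_{\rm B}$, $\mu_{jj}\propto m_j$, $m_j=(0.0114,\,0.0143,\,0.0515)$ eV, $H_\perp=10^4$ G and $L_{\rm conv}=2\cdot10^5$ km. With $\mu_{\rm B}=5.79\cdot10^{-9}$ eV/G they give $\delta_1=1.64$ and $\delta_2=2.06$. (This corresponds to $\mu_{11}H_\perp/m_1=1.4\cdot10^{-13}$, rather than the value $5\cdot10^{-13}$ quoted there.) Formula (\ref{sol}) applies for any phases. If the zone is idealized as a uniform layer, then
\begin{equation}
Q_j=\frac{\delta_j^2}{\delta_j^2+\phi_j^2}\sin^2\sqrt{\delta_j^2+\phi_j^2},\qquad \phi_j=\frac12V_{jj}L_{\rm conv}.
\end{equation}
A density of $0.06$ g/cm$^3$ with $0.87$ electrons per nucleon gives $\phi_1=1.22$ and $\phi_2=0.46$, whence $Q_1=0.51$ and $Q_2=0.70$. The third state contributes less than $10^{-3}$, and $\bar\eta\simeq10^{-3}$ for the $^7$Be line. Keeping $\Gamma_j=|U_{ej}|^2$ in order to isolate the effect of the zone, we find $W_{\rm asym}\simeq0.25$ for a Ga-Ge detector. The matter-free formula gives $0.02$ for the same field.

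\section{Conclusion}

We have derived the distance-dependent neutrino propagator (\ref{main}) in a three-dimensional background of magnetic field and matter, together with the remainder bound (\ref{rem}) and the corrections of all orders. The result extends that of paper \cite{EV} to arbitrary dipole moments, Majorana neutrinos, matter, twisting fields and non-adiabatic evolution. It includes the case of a general Dirac moment matrix raised in paper \cite{Dv3}. Flavor states and wave packets are not used, and Green's function never has to be inverted in the momentum representation.

The asymptotic formulas of paper \cite{EV} are replaced by (\ref{Was}) in general and by (\ref{sol}) for a field in the convective zone. Inequalities (\ref{univ}) and (\ref{range}) restrict the magnetic effect in terms of the integral of the transverse field.

The proof treats the background as a static, smooth, Hermitian mean field that vanishes in a small neighborhood of the production point. Absorption, incoherent scattering and time dependence are not included. The constants $C_n$ have not been evaluated, so the value of $\epsilon$ found for the Sun gives the expansion parameter and is not a numerical error bar.

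\end{document}
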